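# Free-by-cyclic groups with the Howson property satisfy the Hanna Neumann inequality

Claude

*Autonomous unpublished manuscript*

**Abstract**

A group is *free-by-cyclic* if it has the form $F\rtimes\mathbb Z$ with $F$ free, possibly of infinite rank. We show that a finitely generated, torsion-free, virtually free-by-cyclic group satisfies the strengthened Hanna Neumann inequality if and only if it has no subgroup $F_n\rtimes\mathbb Z$ with $2\le n<\infty$. In particular, the inequality holds in one-relator groups with negative immersions and in finitely generated torsion-free Kleinian groups of infinite covolume.

## 1. Introduction

A group has the *Howson property* if the intersection of two finitely generated subgroups is always finitely generated. Free groups have this property [How54]. Put $\bar\chi(H)=\max\{-\chi(H),0\}$, so that $\bar\chi(F_n)=n-1$ for $n\geq1$. Hanna Neumann [Neu57] conjectured that $\bar\chi(U\cap W)\le\bar\chi(U)\bar\chi(W)$ for finitely generated subgroups $U,W$ of a free group $G$. Walter Neumann [Neu90] proposed the stronger inequality

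$$\sum_{UgW\in U\backslash G/W}\bar\chi(U\cap gWg^{-1})\ \le\ \bar\chi(U)\,\bar\chi(W),\tag{$*$}$$

and this was proved by Friedman [Fri15] and by Mineyev [Min12]. We say that a group $G$ *satisfies the Hanna Neumann inequality* if $(*)$ holds for all finitely generated $U,W\le G$.

The question of which other Howson groups satisfy the inequality has been studied mainly for locally quasiconvex hyperbolic groups. Antolín and Jaikin-Zapirain [AJZ22] proved it for surface groups. Fisher and Morales [FM23] proved it for hyperbolic limit groups and for hyperbolic graphs of free groups with cyclic edge groups. All of these groups are assembled from free groups along cyclic subgroups, and the proofs make use of that. As far as we know, the problem has remained open for locally quasiconvex one-relator groups and for Kleinian groups of infinite covolume, which need not split over any cyclic subgroup.

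These classes have a different feature in common: they are virtually free-by-cyclic ([HW10], [KL24a], [KL24b]). For groups of this kind we solve the problem completely.

**Theorem 1.1** (Main Theorem). *A finitely generated, torsion-free, virtually free-by-cyclic group with the Howson property satisfies the Hanna Neumann inequality.*

To state a sharper result, we let $\bar\chi(H)$ denote the first $L^2$-Betti number of $H$. This is defined whether or not $H$ is finitely generated. It agrees with the definition above for finitely generated subgroups of the groups that we consider (Lemma 2.1(6)).

**Theorem 1.2.** *Let $G$ be finitely generated, torsion-free and virtually free-by-cyclic. Then $G$ satisfies the Hanna Neumann inequality if and only if it has no subgroup of the form $F_n\rtimes\mathbb Z$ with $2\le n<\infty$.*

**Corollary 1.3.** *The following groups satisfy the Hanna Neumann inequality:*

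(1) *torsion-free locally quasiconvex hyperbolic groups that are virtually free-by-cyclic;*

(2) *finitely generated one-relator groups with negative immersions, that is* [LW22], *those whose relator has primitivity rank greater than $2$;*

(3) *finitely generated torsion-free Kleinian groups of infinite covolume.*

For one-relator groups with torsion we obtain $(*)$ up to a multiplicative constant (Remark 2.4). Abdenbi and Wise [AW23] conjecture that every infinite locally quasiconvex hyperbolic group is virtually a mapping torus of a free group. Such a group would be virtually free-by-cyclic; see [Lnt25, §1]. We do not prove their conjecture. If it is true, then (1) covers every torsion-free locally quasiconvex hyperbolic group.

The proof uses the structure theorem by which Feighn and Handel [FH99] showed that mapping tori of free groups are coherent. They study a subgroup of $F\rtimes\mathbb Z$ through a finite pair in the fiber $F$, choose a pair that is extremal for relative rank, and show that the translates of this pair satisfy no unexpected relations. In §4, their decomposition of the fiber shows that the $L^2$-homology of the fiber embeds in that of the group. In §6, we also run an extremal argument, with pairs of vector spaces. Some such argument is needed. Subgroups of the fiber generated by $m$ translates have rank of order $m$, so the Friedman–Mineyev theorem bounds their intersections only by order $m^2$, whereas $(*)$ requires order $m$.

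The homological form of $(*)$, and the plan of mapping homology to finite covers by generic linear combinations, are due to Jaikin-Zapirain [JZ17] and to Antolín and Jaikin-Zapirain [AJZ22]. We also use Jaikin-Zapirain's theorem on compressed subgroups [JZ24]. Unlike the arguments of [AJZ22] and [FM23], the proof of Theorem 1.2 needs no separability properties of $G$.

## 2. Preliminaries

From now on $G$ is a finitely generated torsion-free group, and $G_0=F\rtimes\langle t\rangle$ is a finite index subgroup with $F$ free. We may take $G_0$ to be normal. Let $N$ be the intersection of the finitely many conjugates of $F$. Then $N$ is free and normal in $G$. The group $G_0/N$ embeds in a finite power of $\mathbb Z$, so $G/N$ is virtually abelian.

For $H\le G$, let $D_H$ be the division closure of $\mathbb QH$ in the algebra of operators affiliated with the von Neumann algebra of $G$. Since $G$ is torsion-free and free-by-(elementary amenable), Linnell's theorem [Lin93] applies. We use the following consequences; see [Lüc02, Ch. 10].

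- Each $D_H$ is a division ring, $gD_Hg^{-1}=D_{gHg^{-1}}$, and $\bar\chi(H)=\dim_{D_H}H_1(H;D_H)$.
- Elements of distinct cosets $Hg$ are left linearly independent over $D_H$.
- If $K$ is normal in $H$ and $H/K$ is virtually abelian, then $R(H,K)=\sum_{h\in H}D_Kh$ is an Ore domain whose division ring of fractions is $D_H$. If $H/K$ is finite, then $R(H,K)=D_H$.

The *rank* of a left module $M$ over $R=R(H,K)$ is the dimension of $D_H\otimes_RM$.

Let $\mathbf B_\bullet$ be the homogeneous bar resolution of $\mathbb Q$ over $\mathbb QG$. For $H\le G$ and an $H$-set $Y$, define the left $D_H$-vector space

$$\mathcal H(H,Y)=H_1\big(D_H\otimes_{\mathbb QH}(\mathbf B_\bullet\otimes\mathbb QY)\big)=\operatorname{Tor}_1^{\mathbb QH}(D_H,\mathbb QY).$$

When $Y$ is a point we write $\mathcal H(H)$; its dimension is $\bar\chi(H)$. The construction is functorial for inclusions of subgroups and for $\mathbb QH$-linear maps $\mathbb QY\to\mathbb QY'$.

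It is also compatible with conjugation. For $g\in G$, let $gY$ be the $gHg^{-1}$-set whose points are the symbols $g*y$, with $ghg^{-1}(g*y)=g*(hy)$. The formula $d\otimes\sigma\otimes y\mapsto gdg^{-1}\otimes g\sigma\otimes(g*y)$ defines a semilinear bijection $\mathcal H(H,Y)\to\mathcal H(gHg^{-1},gY)$, which we write $e\mapsto ge$. If $\langle H,g\rangle$ acts on $Y$, we identify $g*y$ with $gy$. For $g\in H$ the bijection is then multiplication by the scalar $g$.

**Lemma 2.1.** *Let $K\le H\le G$ and let $Y$ be an $H$-set.*

(1) *$\mathcal H(H,Y)=\bigoplus_yH_1(H_y;D_H)$, where $y$ runs over orbit representatives. The summand for $y$ is spanned by the image of $\mathcal H(H_y)$ and has dimension $\bar\chi(H_y)$.*

(2) *$\mathcal H(H,Y)$ commutes with direct limits in $Y$ and with directed unions in $H$.*

(3) *If $K$ is normal of finite index in $H$, then $\mathcal H(K,Y)\to\mathcal H(H,Y)$ is bijective.*

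(4) *If $H$ is free, then $\mathcal H(K,Y)\to\mathcal H(H,Y)$ is injective.*

(5) *If $K$ is normal in $H$ with virtually abelian quotient, then $\mathcal H(K,Y)$ is a module over $R=R(H,K)$, and $\mathcal H(H,Y)=D_H\otimes_R\mathc(K,Y)$. Here $h\in H$ acts by $e\mapsto he$.*

(6) *If $H$ is finitely generated and nontrivial, then $\bar\chi(H)=-\chi(H)$.*

*Proof.* Item (1) is Shapiro's lemma. Item (2) holds already for the chain complexes.

For the remaining items, note that $\mathcal H(K,Y)=\operatorname{Tor}_1^{\mathbb QH}(D_K\otimes_{\mathbb QK}\mathbb QH,\mathbb QY)$, and that $D_K\otimes_{\mathbb QK}\mathbb QH$ embeds in $D_H$. In (3) this embedding is onto. In (4), $\operatorname{Tor}_2^{\mathbb QH}$ vanishes. In (5) the image is $R$, and $D_H$ is flat over $R$.

The argument for (5) works in every degree. Applied to the free subgroup $H\cap N$, it shows that the $L^2$-Betti numbers of $H$ vanish in degrees at least $2$. By [FH99, Theorem 1.2], the finite index subgroup $H\cap G_0$ has a compact classifying space. Since $H$ is infinite, (6) follows. □

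We next record that rank is a growth rate. Let $R=R(H,K)$ and $P=H/K$. If $E$ is a $D_K$-subspace of an $R$-module and $\Omega\subset P$ is finite, put $\Omega E=\sum_{q\in\Omega}\tilde qE$, where $\tilde q\in H$ is any lift of $q$. This does not depend on the lifts. The group $P$ is amenable, so it has a *Følner sequence* of finite sets $\Omega_j$ with $|\Omega_jq\,\triangle\,\Omega_j|/|\Omega_j|\to0$ for each $q\in P$.

**Lemma 2.2.** *Suppose that $E$ is finite dimensional over $D_K$ and that $RE$ has rank $\rho$. Then $\dim\Omega E\ge\rho|\Omega|$ for every finite $\Omega$, and $\dim\Omega_jE/|\Omega_j|\to\rho$.*

*Proof.* Let $e_1,\dots,e_k$ be a basis of $E$. Some $\rho$ of these elements are independent over $R$, and this gives the inequality.

The kernel of the map $R^k\to RE$ defined by the $e_i$ contains $R$-independent elements $r_1,\dots,r_{k-\rho}$. They are supported in a finite set $\Sigma\subset P$ that we may assume contains $1$. The elements of $R^k$ supported in $\Omega$ form a space of dimension $k|\Omega|$ that maps onto $\Omega E$. The kernel of this map contains the $D_K$-independent elements $\tilde qr_i$ with $q\Sigma\subset\Omega$. Hence

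$$\dim\Omega E\le k|\Omega|-(k-\rho)\,|\{q:q\Sigma\subset\Omega\}|,$$

and the limit follows. □

Theorem 1.2 rests on the following proposition, which is proved in §§3–7.

**Proposition 2.3** (Main Proposition). *Suppose that $G$ has no subgroup $F_n\rtimes\mathbb Z$ with $2\le n<\infty$. Let $U,W\le G$ be finitely generated, and let $K=U\cap N$. Then, as modules over $R(U,K)$,*

$$\operatorname{rank}\mathcal H(K,G/W)\le\bar\chi(W)\cdot\operatorname{rank}\mathcal H(K).$$

We first deduce the results of the introduction from it.

*Proof of Theorem 1.2 assuming Proposition 2.3.* By Lemma 2.1(5), the two ranks are the dimensions of $\mathcal H(U,G/W)$ and $\mathcal H(U)$. By Lemma 2.1(1), these are the left side of $(*)$ and $\bar\chi(U)$. So the proposition is $(*)$.

Conversely, if $G$ contains $U=F_n\rtimes\mathbb Z$ with $n\ge2$, take $W=F_n$. The left side of $(*)$ is at least $n-1$, and the right side is $0$. □

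*Proof of Theorem 1.1.* The Howson property passes to subgroups, and it fails for $F_n\rtimes\mathbb Z$ when $n\geq2$ [BB79]. So Theorem 1.2 applies. □

*Proof of Corollary 1.3.* Locally quasiconvex hyperbolic groups have the Howson property, which gives (1).

A one-relator group whose relator has primitivity rank different from $2$ is virtually free-by-cyclic [KL24b] and is locally quasiconvex and hyperbolic [Lnt25]. When the primitivity rank exceeds $2$, the relator is not a proper power, so the group is torsion-free. Thus (2) follows from (1).

A nontrivial group as in (3) is the fundamental group of an open aspherical 3-manifold, so it has cohomological dimension at most $2$. It is therefore virtually free-by-cyclic [KL24a]. A subgroup $F_n\rtimes\mathbb Z$ with $n\ge2$ would be a nonelementary Kleinian group of Euler characteristic zero. Its compact core would be bounded by tori, so it would have finite covolume, which is impossible. Theorem 1.2 now gives (3). □

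*Remark 2.4.* Suppose that a group $\Gamma$ has a subgroup $\Gamma_0$ of index $m$ that satisfies the Hanna Neumann inequality. Then $\Gamma$ satisfies $(*)$ with the right side multiplied by $m$.

Indeed, the left side is the sum of $\bar\chi$ over the stabilizers of orbit representatives for $U$ acting on $\Gamma/W$. Replacing $U$ by $U\cap\Gamma_0$ multiplies both this sum and $\bar\chi(U)$ by the same index. Likewise, the stabilizers of orbit representatives for $\Gamma_0$ acting on $\Gamma/W$ have total $\bar\chi$ equal to $m\bar\chi(W)$. Now apply $(*)$ in $\Gamma_0$ to each $\Gamma_0$-orbit. One-relator groups with torsion have primitivity rank $1$, so this applies to them by the results quoted above.

## 3. Linear maps and division rings

This section contains the linear algebra that we need. Its main result is a form of the characterization of noncommutative rank by shrunk subspaces ([Coh95], [FR04]), and the proof is a Wong sequence argument in the sense of [IKQS15]. We give it in full because we need two division rings at once.

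**Proposition 3.1.** *Let $D'\subset D$ be division rings, let $\pi_1,\dots,\pi_m:E\to V$ be linear maps of finite dimensional left $D$-spaces, and let $s\geq 0$ be an integer. Suppose that*

$$\dim_DE_0\le s\cdot\dim_D\textstyle\sum_i\pi_i(E_0)\quad\text{for every $D$-subspace }E_0\subset E.\tag{3.1}$$

*If $S\subset E$ and $V'\subset V$ are finite dimensional $D'$-subspaces with $\pi_i(S)\subset V'$ for all $i$, then $\dim_{D'}S\le s\cdot\dim_{D'}V'$.*

*Proof.* If $s=0$ then $E=0$, so assume $s\ge1$. Let $\Theta:E\to V^s$ be a $D$-linear map with $\Theta(S)\subset(V')^s$; the zero map is one. If $\Theta$ is injective, we are done. Otherwise we enlarge both division rings, keeping the hypotheses and all the dimensions, and replace $\Theta$ by a map of smaller nullity. The proposition then follows by induction on the nullity.

*Step* 1 (Extending scalars). Let $\Gamma$ be the free group on symbols $y_{ij}$, where $1\le i\le m$ and $1\le j\le s$. Give it a bi-invariant order in which every $y_{ij}>1$. For a finite dimensional vector space $M$, let $\hat M$ be the space of series $\sum_{\gamma\in\Gamma}m_\gamma\gamma$ with well-ordered support.

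Then $\hat D'\subset\hat D$ are the Malcev–Neumann division rings, with $\Gamma$ commuting with the coefficients. The spaces $\hat E,\hat V,\hat S,\hat V'$ have the same dimensions as before. Linear maps extend coefficient by coefficient, and $\pi_i(\hat S)\subset\hat V'$.

For a $\hat D$-subspace $L\subset\hat M$, let $\operatorname{in}(L)\subset M$ consist of $0$ and the lowest coefficients of the nonzero elements of $L$. After left multiplication by an element of $\Gamma$, a lowest term has exponent $1$. So $\operatorname{in}(L)$ is a $D$-subspace.

We claim that $\dim\operatorname{in}(L)=\dim L$. Elements of $L$ with independent lowest coefficients are independent, which gives one inequality. A projection $M\to\operatorname{in}(L)$ extends to a map that is injective on $L$, which gives the other.

Since $\pi_i(\operatorname{in}(L))\subset\operatorname{in}(\pi_i(L))$, condition (3.1) also holds over $\hat D$.

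*Step* 2 (Perturbing $\Theta$). Let $\pi_{ij}:E\to V^s$ be $\pi_i$ followed by the inclusion of the $j$th summand. Define

$$\Theta'(e)=\Theta(e)+\sum_{i,j}\pi_{ij}(e)\,y_{ij}\qquad(e\in\hat E).$$

This map is $\hat D$-linear and carries $\hat S$ into $(\hat V')^s$. Comparing lowest terms gives $\operatorname{in}(\ker\Theta')\subset\ker\Theta$, so the nullity has not increased. Suppose that the two nullities are equal and nonzero. We will contradict (3.1).

*Step* 3 (Solutions supported on positive words). Write $E=\ker\Theta\oplus C$, and choose a linear map $\sigma:V^s\to C$ such that $\sigma\Theta$ is the projection to $C$. The projection of $\ker\Theta'$ to $\widehat{\ker\Theta}$ is injective, because lowest coefficients lie in $\ker\Theta$. By the equality of nullities it is bijective.

So, for each $k\in\ker\Theta$, there is $e\in\ker\Theta'$ with $e-k\in\hat C$. Applying $\sigma$ to $\Theta'(e)=0$ gives

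$$e=k-\sum_{i,j}\sigma\pi_{ij}(e)\,y_{ij}.$$

Hence every $\gamma\ne1$ in the support of $e$ has the form $\gamma'y_{ij}$, with $\gamma'<\gamma$ in the support of $e$. Since the support is well ordered, it consists of positive words in the $y_{ij}$, possibly including the empty word.

*Step* 4 (A subspace violating (3.1)). A nonempty positive word determines its last letter. So, for each positive word $w$, the coefficient of $wy_{ij}$ in $\Theta'(e)=0$ reads

$$\Theta(e_{wy_{ij}})+\pi_{ij}(e_w)=0.$$

Let $E_0\subset E$ be spanned by all coefficients of all the series $e$ of Step 3. Then $E_0$ contains $\ker\Theta$, and $\pi_{ij}(E_0)\subset\Theta(E_0)$ for all $i,j$. Therefore

$$s\cdot\dim\textstyle\sum_i\pi_i(E_0)\le\dim\Theta(E_0)=\dim E_0-\dim\ker\Theta<\dim E_0,$$

which contradicts (3.1). □

*Remark* 3.2. Suppose that a rule assigns to each finite dimensional subspace $E$ of some vector space a finite dimensional subspace $V(E)$ of another, and that $V(E_1+E_2)=V(E_1)+V(E_2)$. Then $V(E_1\cap E_2)\subset V(E_1)\cap V(E_2)$. So the function $f(E)=s\dim V(E)-\dim E$ is *submodular*:

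$$f(E_1+E_2)+f(E_1\cap E_2)\le f(E_1)+f(E_2).$$

If the ambient space is finite dimensional, the subspaces that minimize $f$ are therefore closed under sums and intersections. In particular, there is a smallest one and a largest one.

## 4. The homology of the fiber

For the rest of the paper, we assume that $G$ has no subgroup $F_n\rtimes\mathbb Z$ with $2\le n<\infty$. This hypothesis is used only to prove the following proposition.

**Proposition 4.1.** *The map $\mathcal H(F)\to\mathcal H(G_0)$ is injective.*

Some hypothesis is necessary, since $\mathcal H(F_2)\neq0$ while $\mathcal H(F_2\times\mathbb Z)=0$. We quote two theorems.

**Theorem 4.2** ([FH99, Proposition 2.3], applied to $G_0$ itself). *There are a finitely generated subgroup $Z\le F$ and a free factor $B$ of $Z$, with $tBt^{-1}\le Z$, such that $G_0$ is the HNN-extension of $Z$ with stable letter $t$ and associated subgroups $B$ and $tBt^{-1}$.*

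**Theorem 4.3** ([JZ24]). *Let $L$ be a subgroup of a finitely generated free group $F'$. Suppose that $L$ is finitely generated and compressed, meaning that no subgroup of $F'$ containing $L$ has smaller rank. Then $H_1(L;D_{F'})\to H_1(F';D_{F'})$ is injective.*

*Notation* 4.4. Put $Z_i=t^iZt^{-i}$ and $B_i=t^iBt^{-i}$. By Theorem 4.2, $F$ is the fundamental group of a line of groups in which $Z_{i-1}$ and $Z_i$ are amalgamated along $B_i$. Let $F_{\le i}$ and $F_{\ge i}$ be the subgroups generated by the $Z_j$ with $j\le i$ and $j\ge i$ respectively. Then

$$F=F_{\le i-1}*_{B_i}F_{\ge i}.\tag{4.1}$$

Since $B_j$ is a free factor of $Z_j$ for every $j$, each $F_{\le i}$ is a free factor of $F$.

For a finitely generated subgroup $L\le F$ and a free factor $P$ of $F$, define

$$r(L,P)=\sum_{LfP\in L\backslash F/P}\bar\chi(L\cap fPf^{-1}).$$

In this section, *conjugate* means conjugate in $F$.

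**Lemma 4.5.** *Let $P\le P'$ be free factors of $F$. Then $r(L,P)\le r(L,P')\le\bar\chi(L)$. If $r(L,P)=r(L,P')$, then every nonabelian subgroup of $L$ that is conjugate into $P'$ is conjugate into $P$.*

*Proof.* Fix a double coset $LfP'$ and put $J=L\cap fP'f^{-1}$. By the Kurosh subgroup theorem, $J$ has finite rank. Apply the same theorem to $J$ inside $fP'f^{-1}$. It shows that, for suitable representatives $f'$ of the double cosets $Lf'P\subset LfP'$, the groups $L\cap f'Pf'^{-1}$ generate their free product, and that this product is a free factor of $J$.

So their ranks add up to at most the rank of $J$, and their values of $\bar\chi$ add up to at most $\bar\chi(J)$. If $J$ is nonabelian, equality in the latter bound forces one of them to be $J$. Summing over $LfP'$ gives the first inequality and the last assertion. The second inequality is the case $P'=F$ of the first. □

The next lemma is a variant of the acylindricity statement in [Lnt25].

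**Lemma 4.6.** *There is $k\ge1$ such that, for every $i$, no nonabelian subgroup of $B_i$ is conjugate into $F_{\le i-k}$.*

*Proof.* It is enough to treat $i=0$. The integers $r(B,F_{\le-k})$ are nonnegative and nonincreasing in $k$. Choose $k\ge1$ with $r(B,F_{\le-k})=r(B,F_{\le-k-1})$. Let $\mathcal C$ be the set of nonabelian groups of the form $B\cap fF_{\le-k}f^{-1}$ with $f\in F$. They are finitely generated and lie in finitely many conjugacy classes. We must show that $\mathcal C$ is empty.

Let $C\in\mathcal C$. By Lemma 4.5, $C$ is conjugate into $F_{\le-k-1}$, and so into $F_{\le-2}$. Also $C\le B\le F_{\ge-1}$. Thus $C$ fixes vertices of both types in the Bass–Serre tree of (4.1) for $i=-1$. It therefore fixes an edge and is conjugate into $B_{-1}$.

It follows that $tCt^{-1}$ is conjugate both into $B$ and into $F_{\le-k}$. So it is conjugate into a member of $\mathcal C$.

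If $\mathcal C$ is nonempty, iterating this gives some $C\in\mathcal C$ and some $\tau\in Ft^n$, with $n\ge1$, such that $\tau C\tau^{-1}\le C$. The groups $\tau^{-j}C\tau^j$ form an ascending chain of subgroups of $F$ of constant finite rank. Such a chain stabilizes [Tak51], so $\tau C\tau^{-1}=C$. Then $\langle C,\tau\rangle=C\rtimes\mathbb Z$, contrary to our hypothesis. □

*Proof of Proposition 4.1.* Write $D=D_F$. For $A\le F$, let $h(A)$ be the image of $H_1(A;D)$ in $\mathcal H(F)$.

*Step* 1 (An invariant subspace). The ring $R=R(G_0,F)$ is a skew Laurent polynomial ring in $t$ over $D$. By Lemma 2.1(5), an element $v$ of the kernel is annihilated by a nonzero element of $R$. Suppose that $v\ne0$. Then $T=Rv$ is a nonzero finite dimensional $D$-subspace with $tT=T$.

By Lemma 2.1(2), $T\subset h(A)$ for some finitely generated $A\le F$. Put $A_m=t^mAt^{-m}$. Then

$$0\ne T\subset h(A)\cap h(A_m)\quad\text{for all }m.\tag{4.2}$$

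Choose $c$ with $A\le F_{\le c}\cap F_{\ge-c}$, so that $A_m\le F_{\ge m-c}$.

*Step* 2 (A subgroup of minimal rank). Fix $m$, and let $F'$ be a finitely generated free factor of $F$ that contains $A$ and $A_m$. Among the subgroups of $F'$ that contain both, choose $L$ of minimal rank. Then $\bar\chi(L)\le2\operatorname{rank}A$, and $L$ is compressed in $F'$. By Theorem 4.3, and because $F'$ is a free factor of $F$, the map $H_1(L;D)\to\mathcal H(F)$ is injective.

*Step* 3 (Nonabelian edge stabilizers). Let $c<i\le m-c$, and let $L$ act on the Bass–Serre tree of (4.1). The subgroups $A$ and $A_m$ fix vertices in different orbits.

Suppose that all edge stabilizers in $L$ are trivial or infinite cyclic. Their first homology with coefficients in $D$ then vanishes. By the Mayer–Vietoris sequence, the direct sum of the groups $H_1(L_x;D)$, over representatives $x$ of the vertex orbits, injects into $H_1(L;D)$. Together with Step 2 this gives $h(A)\cap h(A_m)=0$, which contradicts (4.2). So some nonabelian subgroup of $L$ is conjugate into $B_i$.

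*Step* 4 (Counting). The subgroup found in Step 3 is conjugate into $F_{\le i}$. By Lemma 4.6, it is not conjugate into $F_{\le i-k}$. Lemma 4.5 now gives

$$r(L,F_{\le i-k})<r(L,F_{\le i})\le2\operatorname{rank}A\qquad(c<i\le m-c).$$

The numbers $r(L,F_{\le i})$ are nonnegative integers, and $k$, $c$ and $A$ do not depend on $m$. This is impossible when $m$ is large. □

**Corollary 4.7.** *If $v\in\mathcal H(N)$ is nonzero, then $R(G,N)v$ has rank $1$.*

*Proof.* The maps $\mathcal H(N)\to\mathcal H(F)\to\mathcal H(G_0)\to\mathcal H(G)$ are injective, by Lemma 2.1(4), Proposition 4.1 and Lemma 2.1(3) respectively. So $\mathcal H(N)$ is a submodule of a $D_G$-vector space. □

## 5. Models and subspace pairs

Fix a finitely generated subgroup $W\le G$, and put $X=G/W$ and $s=\bar\chi(W)$. Thus $s$ is a nonnegative integer. By Lemma 2.1(1) and (5), the $R(G,N)$-module $\mathcal H(N,X)$ has rank $s$.

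We will attach to each finite dimensional subspace $E\subset\mathcal H(N,X)$ a subspace $V(E)\subset\mathcal H(N)$, using finite index subgroups of $N$. The stabilizers in $N$ of points of $X$ may have infinite rank and need not be separable, so we begin by approximating $X$.

*Definition* 5.1. A *model* is an $N$-set $Y$ with finitely many orbits and finitely generated stabilizers, together with an $N$-map $Y\to X$. If $Y$ is a model and $g\in G$, then $gY$ is a model: send $g*y$ to the $g$-translate of the image of $y$.

*Notation* 5.2. Choose representatives $x_1,x_2,\dots$ for the $N$-orbits in $X$, and enumerate a basis of each free group $N_{x_i}$. Let $L_{i,n}$ be generated by the basis elements of $N_{x_i}$ with index at most $n$. Put

$$X_n=\bigsqcup_{i\le n}N/L_{i,n}.$$

These models form a direct system with limit $X$. Every model maps to $X_n$, compatibly with the maps to $X$, once $n$ is large.

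Each $L_{i,n}$ is a free factor of $N_{x_i}$. So, by Lemma 2.1(1) and (2), we may regard the $\mathcal H(N,X_n)$ as an increasing sequence of finite dimensional subspaces whose union is $\mathcal H(N,X)$.

*Definition* 5.3. A *level* is a normal subgroup of finite index in $N$. A function $a:Y\to\mathbb Q$ on a model is *regular* if it is invariant under some level $N_0$. It then defines a $\mathbb QN_0$-linear map $\mathbb QY\to\mathbb Q$. Using Lemma 2.1(3), we obtain a $D_{N_0}$-linear map

$$\pi_a:\mathcal H(N,Y)=\mathcal H(N_0,Y)\longrightarrow\mathcal H(N_0)=\mathcal H(N).$$

This map depends linearly on $a$ and does not depend on the choice of $N_0$.

For $K\le N$, Lemma 2.1(4) allows us to regard $\mathcal H(K,Y)$ as a subset of $\mathcal H(N,Y)$, and $\mathcal H(K)$ as a subset of $\mathcal H(N)$.

**Lemma 5.4.** *Let $Y$ be a model, let $a$ be regular, and let $K\le N$.*

(1) *If $f:Y'\to Y$ is a map of models, then $\pi_a\circ f_*=\pi_{a\circ f}$.*

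(2) *For $g\in G$ we have $g\pi_a(e)=\pi_{ga}(ge)$, where $(ga)(g*y)=a(y)$.*

(3) *$\pi_a(\mathcal H(K,Y))\subset\mathcal H(K)$.*

(4) *If $e\in\mathcal H(K,Y)$ and $d\in D_K$, then $\pi_a(de)$ is a $D_K$-linear combination of elements $\pi_b(e)$ with $b$ regular.*

(5) *If $e\in\mathcal H(N,Y)$ is nonzero, then $\pi_b(e)\ne0$ for some regular $b$.*

*Proof.* Items (1)–(3) follow from the definitions on chains. For (3), use the subgroup $K_0=K\cap N_0$, where $a$ is invariant under the level $N_0$.

For (4), write $d=\sum_kd_kk$ with $d_k\in D_{K_0}$, where $k$ runs over coset representatives for $K_0$ in $K$. By (2), $\pi_a(de)=\sum_kd_kk\,\pi_{k^{-1}a}(e)$.

For (5), Marshall Hall's theorem [Hal49] makes each stabilizer $N_y$ a free factor of a finite index subgroup of $N$. Choose a level $N_0$ inside these subgroups for a set of orbit representatives $y$. By the Kurosh theorem and normality, every point stabilizer of $N_0$ on $Y$ is a free factor of $N_0$.

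Now $\mathcal H(N_0,Y)$ is a direct sum indexed by the $N_0$-orbits. If $b$ is the characteristic function of one orbit, then $\pi_b$ is injective on the corresponding summand and vanishes on the others. □

For a $D_N$-subspace $E\subset\mathcal H(N,Y)$, let $V_Y(E)\subset\mathcal H(N)$ be the $D_N$-span of all the sets $\pi_a(E)$ with $a$ regular. Clearly $V_Y(E_1+E_2)=V_Y(E_1)+V_Y(E_2)$.

The space $V_Y(E)$ is finite dimensional. Indeed, $\mathcal H(N,Y)$ is spanned by the subsets $\mathcal H(N_y,\{y\})$ for finitely many points $y$. By Lemma 5.4(3) and (4), $V_Y(E)$ therefore lies in the span of the corresponding finite dimensional spaces $\mathcal H(N_y)$.

*Definition* 5.5. Let $E\subset\mathcal H(N,X)$ be a finite dimensional $D_N$-subspace. For large $n$ it lies in $\mathcal H(N,X_n)$. By Lemma 5.4(1), the finite dimensional spaces $V_{X_n}(E)$ decrease with $n$. Let $V(E)$ be their eventual value. The *relative rank* of the pair $(E,V(E))$ is

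$$\operatorname{rr}(E)=s\cdot\dim V(E)-\dim E.$$

**Lemma 5.6.** *The following hold.*

(1) *$V(E_1+E_2)=V(E_1)+V(E_2)$, and so $\operatorname{rr}$ is submodular.*

(2) *If $E\ne0$, then $V(E)\ne0$.*

(3) *$V(gE)=gV(E)$ for all $g\in G$.*

*Proof.* Item (1) holds for each $V_{X_n}$, and Remark 3.2 applies. Item (2) follows from Lemma 5.4(5).

For (3), choose $n$ with $V(E)=V_{X_n}(E)$. Then choose $n'$ so large that there is a map of models $gX_n\to X_{n'}$ and $V(gE)=V_{X_{n'}}(gE)$. By Lemma 5.4(1) and (2),

$$V(gE)\subset V_{gX_n}(gE)=gV_{X_n}(E)=gV(E).$$

The same argument for $g^{-1}$ gives the opposite inclusion. □

## 6. Bounding relative rank

We now show that relative rank is never negative. The idea is that a minimal pair of negative relative rank would lose at least one more unit each time a new translate is added. This is incompatible with the growth rates given by Lemma 2.2.

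**Proposition 6.1.** *Every finite dimensional $D_N$-subspace $E\subset\mathcal H(N,X)$ satisfies $\operatorname{rr}(E)\ge0$.*

*Proof.* Suppose not, and let $E$ have minimal dimension among the subspaces with $\operatorname{rr}(E)<0$. By Lemma 5.6(3), $\operatorname{rr}(gE)\le-1$ for each $g\in G$. If $E_0$ is finite dimensional and does not contain $gE$, then $E_0\cap gE$ has smaller dimension than $E$, so its relative rank is nonnegative. Submodularity gives

$$\operatorname{rr}(E_0+gE)\le\operatorname{rr}(E_0)+\operatorname{rr}(gE)-\operatorname{rr}(E_0\cap gE)\le\operatorname{rr}(E_0)-1.\tag{6.1}$$

Let $\Omega\subset G/N$ be finite. Build $\Omega E$ by adding the translates of $E$ one at a time, skipping any translate already contained in the sum. Say that $k$ translates are used. Then (6.1) gives $\operatorname{rr}(\Omega E)\le-k$. Lemma 5.6 gives

$$V(\Omega E)=\Omega V(E)\qquad\text{and}\qquad\dim V(\Omega E)\le k\dim V(E).$$

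Since $V(E)\ne0$, Corollary 4.7 and Lemma 2.2 give $\dim V(\Omega E)\ge|\Omega|$. Hence $k\ge|\Omega|/\dim V(E)$, and

$$s|\Omega|-\dim\Omega E\ \le\ \operatorname{rr}(\Omega E)\ \le\ -\frac{|\Omega|}{\dim V(E)}.$$

Divide by $|\Omega|$ and let $\Omega$ run through a Følner sequence. The module $\mathcal H(N,X)$ has rank $s$, so by Lemma 2.2 the left side tends to a nonnegative limit. This is a contradiction. □

Proposition 6.1 involves all levels at once, whereas Proposition 3.1 concerns finitely many maps that are linear over a single division ring. The next lemma bridges the gap.

Fix $Y=X_n$. For a level $N_0$, let $\pi_1,\dots,\pi_m$ be the maps defined by the characteristic functions of the $N_0$-orbits in $Y$. For a $D_{N_0}$-subspace $E\subset\mathcal H(N,Y)$, put $V^{N_0}(E)=\sum_i\pi_i(E)$.

**Lemma 6.2.** *There is a level $N_0$ such that $\dim_{D_{N_0}}E\le s\cdot\dim_{D_{N_0}}V^{N_0}(E)$ for every $D_{N_0}$-subspace $E\subset\mathcal H(N,Y)$.*

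*Proof.* The group $N$ permutes the $N_0$-orbits, so $V^{N_0}(gE)=gV^{N_0}(E)$ for $g\in N$. A $D_{N_0}$-subspace is a $D_N$-subspace exactly when it is $N$-invariant. So $V^{N_0}$ carries $D_N$-subspaces to $D_N$-subspaces. For a fixed $D_N$-subspace $E$, the spaces $V^{N_0}(E)$ increase as $N_0$ shrinks, and they are eventually equal to $V_Y(E)$.

We first treat $D_N$-subspaces. Put

$$f_{N_0}(E)=s\dim_{D_N}V^{N_0}(E)-\dim_{D_N}E.$$

Let $\mu(N_0)\le0$ be the minimum of $f_{N_0}$, and let $E_{N_0}$ be its smallest minimizer (Remark 3.2). The integers $\mu(N_0)$ do not decrease as $N_0$ shrinks. Choose $N_0$ so that $\mu=\mu(N_0)$ is maximal and, subject to this, so that $\dim E_{N_0}$ is maximal.

Let $N_1\le N_0$ be a level. Then $\mu(N_1)=\mu$ and $f_{N_0}\le f_{N_1}$, so $E_{N_1}$ also minimizes $f_{N_0}$. Hence $E_{N_1}\supset E_{N_0}$, and the two are equal by the choice of $N_0$. Thus $f_{N_1}(E_{N_0})=\mu$ for all such $N_1$. Taking $N_1$ small, and using $V_Y(E_{N_0})\supset V(E_{N_0})$, we get

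$$\mu=s\dim V_Y(E_{N_0})-\dim E_{N_0}\ \ge\ \operatorname{rr}(E_{N_0})\ \ge\ 0.$$

So $f_{N_0}\ge0$.

Now consider the function $s\dim_{D_{N_0}}V^{N_0}(E)-\dim_{D_{N_0}}E$ on all $D_{N_0}$-subspaces. It is submodular and $N$-invariant. Its largest minimizer $E$ is therefore $N$-invariant, and so is a $D_N$-subspace. The minimum value is $[N:N_0]\,f_{N_0}(E)\ge0$. □

**Corollary 6.3.** *Let $K\le N$, and let $S\subset\mathcal H(K,X_n)$ and $V'\subset\mathcal H(K)$ be finite dimensional $D_K$-subspaces. If $\pi_a(S)\subset V'$ for all regular $a$, then $\dim_{D_K}S\le s\cdot\dim_{D_K}V'$.*

*Proof.* Take $N_0$ from Lemma 6.2. Apply Proposition 3.1 with $D=D_{N_0}$, $D'=D_{K\cap N_0}$ and $E=\mathcal H(N,X_n)$, taking $V$ to be the $D$-span of $V'$ and the spaces $\pi_i(E)$. Then divide both sides of the resulting inequality by $[K:K\cap N_0]$. □

## 7. Conclusion

*Proof of Main Proposition.* Let $K=U\cap N$ and $R=R(U,K)$, and keep the notation $X=G/W$ and $s=\bar\chi(W)$. Let $S\subset\mathcal H(K,X)$ be a finite dimensional $D_K$-subspace, and let $\rho$ be the rank of $RS$. It suffices to prove that $\rho\le s\cdot\operatorname{rank}\mathcal H(K)$.

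By Lemma 2.1(2), there are a model $Y$ and a finite dimensional subspace $\tilde S\subset\mathcal H(K,Y)$ that maps onto $S$. By the same lemma, $\tilde S$ is spanned by elements of $\mathcal H(A,Y)$ for some finitely generated $A\le K$. Let $V'\subset\mathcal H(K)$ be the $D_K$-span of $\mathcal H(A)$. It is finite dimensional, and by Lemma 5.4(3) and (4) it contains $\pi_a(\tilde S)$ for every regular $a$ on $Y$.

Let $\Omega\subset U/K$ be finite, and choose a lift $u\in U$ of each of its elements. For large $n$ there are maps of models $f_u:uY\to X_n$ for all of these lifts. Put

$$S_\Omega=\sum_u(f_u)_*(u\tilde S)\ \subset\ \mathcal H(K,X_n).$$

This subspace maps onto $\Omega S$. If $a$ is regular on $X_n$ and $e\in\tilde S$, then Lemma 5.4(1) and (2) give

$$\pi_a\big((f_u)_*(ue)\big)=u\,\pi_b(e)\in uV',$$

where $b$ is the regular function on $Y$ with $ub=a\circ f_u$. So $\pi_a(S_\Omega)\subset\Omega V'$. By Lemma 2.2 and Corollary 6.3,

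$$\rho\,|\Omega|\ \le\ \dim\Omega S\ \le\ \dim S_\Omega\ \le\ s\cdot\dim\Omega V'.$$

Divide by $|\Omega|$ and let $\Omega$ run through a Følner sequence for $U/K$. Lemma 2.2 gives $\rho\le s\cdot\operatorname{rank}RV'\le s\cdot\operatorname{rank}\mathcal H(K)$. □
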